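\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{claim}{Claim}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\cro}{cr}
\DeclareMathOperator{\Isom}{Isom}

\begin{document}
\title[Locally hyperbolic, but hyperbolic in no dimension]{A locally hyperbolic 3-manifold that is not homotopy equivalent to a hyperbolic manifold of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent\textbf{Abstract:} We exhibit a locally hyperbolic domain $M\subset\R^3$ whose fundamental group has no divisible elements. No complete manifold of pinched negative curvature, of any dimension, has the homotopy type of $M$. Neither does any complete 3-manifold of nonpositive curvature.}

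\section*{Introduction}

A hyperbolic 3-manifold is locally hyperbolic, and its fundamental group has no divisible elements. Agol asked whether these two conditions imply hyperbolicity. Cremaschi showed that they do not \cite{Cr18}. In \cite{Cr20} he gave an example that is not even homotopy equivalent to a hyperbolic 3-manifold, and in \cite{Cr19} he characterised hyperbolicity for manifolds exhausted by hyperbolizable pieces with incompressible boundary of bounded genus.

The example of \cite{Cr20} is still close to being hyperbolic. It carries a complete metric of nonpositive curvature, and it is homotopy equivalent to a hyperbolic 4-manifold (Remark \ref{old}). We construct an example with neither feature.

\begin{mainthm}\label{main}
There is a connected, open, locally hyperbolic subset $M\subset\R^3$, with no divisible elements in $\pi_1(M)$, that is not homotopy equivalent to any complete Riemannian manifold $N$ of the following kinds:
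\begin{enumerate}
\item[(a)] $N$ is hyperbolic, or has pinched negative curvature, in any dimension;
\item[(b)] more generally, the universal cover of $N$ is a product of a Euclidean space and finitely many manifolds of pinched negative curvature;
\item[(c)] $N$ has dimension three and nonpositive sectional curvature.
\end{enumerate}
\end{mainthm}

No lower curvature bound is assumed in (c). We do not decide whether $M$ is homotopy equivalent to a manifold modelled on an irreducible symmetric space of higher rank.

The following realisation theorem reduces Theorem \ref{main} to the construction of a group.

\begin{mainthm}\label{real}
Every countable locally free group is the fundamental group of a connected, open, locally hyperbolic subset of $\R^3$.
\end{mainthm}

That such groups are realised by increasing unions of handlebodies is folklore. The point of Theorem \ref{real} is to make the covers tame while staying inside $\R^3$.

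In our group every $a\neq1$ comes with a sequence satisfying $u_n=u_{n+1}au_{n+1}^{-1}$. Ascending unions of this sort are a classical source of locally free groups that are not free, going back to Kurosh and Higman, see \cite{Hi51}. We show that these sequences force superexponential orbit growth on every finite product of Gromov hyperbolic spaces, which gives (a) and (b). For (c) we also arrange that one element cannot be properly homotoped to infinity in any quotient of $\R^3$ by the group. The idea of using van Kampen's obstruction at infinity is due to Bestvina, Kapovich and Kleiner \cite{BKK02}.

\medskip
\noindent\textbf{Notation:} We write $\F_r$ for the free group on $x_1,\dots,x_r$, and $[x,y]=x^{-1}y^{-1}xy$. The lower central series of $\Gamma$ is $\Gamma=\Gamma_{(1)}\geq\Gamma_{(2)}\geq\cdots$. We let $\mathcal E$ be the set of two-element subsets of $\{1,\dots,5\}$, that is, the edge set of the complete graph on five vertices.

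\section{Background}

\begin{defin}
A 3-manifold is \emph{locally hyperbolic} if each of its covers with finitely generated fundamental group admits a complete hyperbolic metric.
\end{defin}

\begin{defin}
A nontrivial element of a group is \emph{divisible} if it is an $n$-th power for infinitely many $n$.
\end{defin}

The definition in \cite{Cr20} asks for roots of all orders. A group with no divisible elements in our sense has none in that sense either.

A group is \emph{locally free} if its finitely generated subgroups are free. In such a group two elements that do not commute are a basis of a free subgroup. If $h\neq1$ commutes with $uhu^{-1}$, then it commutes with $u$. If $g\neq1$ is not a proper power, then $\gen g$ is \emph{malnormal}: $\gen g\cap u\gen gu^{-1}=1$ for $u\notin\gen g$.

\subsection{Isometric actions}
By a \emph{Gromov hyperbolic space} we mean a separable geodesic space with $\delta$-slim triangles, for some $\delta>0$. An isometry $h$ is \emph{loxodromic} if $\tau(h)=\lim d(o,h^no)/n$ is positive. We use three known facts.
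\begin{enumerate}
\item[(H1)] A group acting on a Gromov hyperbolic space has a bounded orbit, or preserves a point or a pair of points at infinity, or contains two loxodromics with disjoint fixed sets at infinity \cite{Gr87}. In the last case the action is \emph{non-elementary}.
\item[(H2)] Given finitely many non-elementary actions of a countable group, some element is loxodromic in all of them. Indeed, by \cite[Theorem 1.4]{MT18}, in each action the $n$-th step of a fully supported random walk is loxodromic with probability tending to one.
\item[(H3)] For a quasiconvex set $A$ there is a constant $c$, depending only on $\delta$ and the quasiconvexity constant, with the following property. If $p,q$ are nearest points of $A$ to $x,y$ and $d(p,q)\geq c$, then every geodesic $[x,y]$ passes within $c$ of both $p$ and $q$, and
\[d(x,y)\geq d(x,p)+d(p,q)+d(q,y)-c.\]
See \cite[Section 2]{MT18} and \cite[Section 3]{Si18}.
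\end{enumerate}

The \emph{critical exponent} of an isometric action of $\Gamma$ on a metric space is
\[\limsup_{t\to\infty}\frac1t\log\#\{f\in\Gamma: d(o,fo)\leq t\}\in[0,\infty].\]
It does not depend on $o$. By volume comparison, it is finite for a free and proper action on a complete manifold with curvature bounded below.

The next estimate is familiar from the study of limit $\R$-trees, see \cite{Pa91}.

\begin{lem}\label{comm}
Let $f_1,f_2$ be isometries of a Gromov hyperbolic space that move each of $x,y$ by at most $R$. If $d(x,y)>16(R+2\delta)$, then $[f_1,f_2]$ moves the midpoint of any geodesic $[x,y]$ by at most $24\delta$.
\end{lem}

\begin{proof}
Parametrise the geodesic as $\sigma:[-\ell,\ell]\to X$ and let $f\in\{f_1,f_2\}$. Quadrilaterals are $2\delta$-slim, so for $|s|\leq\ell/2$ the point $f\sigma(s)$ is within $2\delta$ of some $\sigma(s')$. Comparing distances from $fx$ and from $x$ gives $|s'-s|\leq R+2\delta<\ell/8$.

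Put $s_0=-\ell/2$ and $t_f=s_0'-s_0$. For $|s|\leq\ell/4$ we have $s'>s_0'$, hence $|(s'-s_0')-(s-s_0)|\leq4\delta$. Therefore $d(f\sigma(s),\sigma(s+t_f))\leq6\delta$. It follows that $f_1f_2\sigma(0)$ and $f_2f_1\sigma(0)$ both lie within $12\delta$ of $\sigma(t_{f_1}+t_{f_2})$.
\end{proof}

An isometry of a Hadamard manifold has \emph{rank one} if it has an axis that bounds no flat half-plane. Work of Sisto \cite{Si18} and of Dahmani, Guirardel and Osin \cite{DGO17} gives the following, see \cite[Section 6]{Be13}.

\begin{thm}\label{rankone}
A discrete group of isometries of a Hadamard manifold that contains a rank one isometry, and is not virtually cyclic, has a nontrivial free normal subgroup.
\end{thm}

\subsection{Crossing numbers}
Chains are piecewise smooth and locally finite, with coefficients in $\Z/2$. We use the same symbol for a chain and its support.

Let $S,S'$ be 2-chains in $\R^3$ such that $B=(\partial S\cap S')\cup(S\cap\partial S')$ is bounded. Take a sphere $\Sigma$ enclosing $B$. After a small perturbation, $S$ and $S'$ cut $\Sigma$ in transverse 1-chains. Their intersection number is the \emph{crossing number} $\cro(S,S')\in\Z/2$. It is independent of the choices, because the intersection of $S$ and $S'$ is a 1-cycle away from $B$. For the same reason $\cro(S,S')=0$ if $B$ is empty.

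We need van Kampen's parity argument \cite{vK33} in its version for chains.

\begin{lem}\label{vk}
Let $v_1,\dots,v_5$ be 0-chains in $\mathbb S^2$, each with an odd number of points. For $e\in\mathcal E$ let $s_e$ be a 1-chain with $\partial s_e=\sum_{i\in e}v_i$. If these chains are in general position, then $\sum s_e\cdot s_{e'}=1$, where the sum is over unordered pairs of disjoint edges.
\end{lem}

\begin{proof}
Given a 1-chain $t$, add $\partial t$ to $v_i$ and add $t$ to each $s_e$ with $i\in e$. The sum is unchanged, since each $e'\not\ni i$ is disjoint from exactly two such $e$. Adding a cycle to one $s_e$ does not change the sum either: the three $s_{e'}$ with $e'\cap e=\emptyset$ add up to a cycle, and cycles in $\mathbb S^2$ meet evenly. These moves reduce us to the sides and diagonals of a convex pentagon, which have five crossings.
\end{proof}

\section{Construction of the Example}

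We first prove Theorem \ref{real}. We then build a group $\Lambda$, enlarge it to a group $G$, and take $M$ with $\pi_1(M)\cong G$.

\subsection{From groups to domains}
In this subsection we work in the PL category. Call an inclusion of handlebodies $H\subset\inte H'$ \emph{neat} if it is $\pi_1$-injective and the cover of $\inte H'$ corresponding to $\pi_1(H)$ is the union of the lift of $H$ and a collar $\partial H\times[0,\infty)$.

If $H\subset\inte H'$ and $H'\subset\inte H''$ are neat, then so is $H\subset\inte H''$. Indeed, the cover of $\inte H''$ corresponding to $\pi_1(H')$ is homeomorphic to $\inte H'$ by a map that is the identity on $H$.

A \emph{rose} is a wedge of ordered, oriented circles, its \emph{petals}. A rose in $\mathbb S^3$ is \emph{trivial} if its petals bound disks that meet one another only at the vertex. Two trivial roses of the same rank are related by a homeomorphism of $\mathbb S^3$ that respects the order and the orientations of the petals. To see this, shrink the petals across their disks into a small ball about the vertex. There the disks are cones on disjoint arcs of a 2-sphere, and any two such systems of oriented arcs are equivalent.

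Fix a rose $\mathcal R_r\subset\mathbb S^2$ whose $r$ petals lie side by side, and a regular neighbourhood $W_r\subset\mathbb S^2$ of it. Put
\[V_r=W_r\times[-1,1]\subset\mathbb S^2\times[-1,1]\subset\mathbb S^3,\]
so that $\pi_1(V_r)=\F_r$. All the $\mathcal R_r$ have the same vertex $*$.

\begin{lem}\label{embed}
Let $r\geq1$. Every injective homomorphism $\varphi:\F_r\to\F_s$ is induced by a homeomorphism $\Phi$ of $(\mathbb S^3,*)$ for which $\Phi(V_r)\subset\inte V_s$ is neat.
\end{lem}

\begin{proof}
Let $\widehat W$ be the based cover of $\inte W_s$ corresponding to $\varphi(\F_r)$. It is a surface of finite type, so it is an open regular neighbourhood of a based rose $\widehat{\mathcal R}$. Say that $\varphi$ is \emph{planar} if this rose can be chosen with petals representing $\varphi(x_1),\dots,\varphi(x_r)$.

Every $\varphi$ is a planar homomorphism precomposed with an automorphism. Permutations and inversions of the generators are planar, and so is the Nielsen move that replaces the first petal by a loop encircling the first two. Hence $\varphi$ is a composition of planar homomorphisms. Since neatness is transitive, we may assume that $\varphi$ is planar.

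Isotope $\widehat{\mathcal R}$ so that its projection to $W_s$ has only transverse double points, and meets a small disk $D$ about $*$ in $2r$ radii. Choose disjoint closed intervals $J_1,\dots,J_r\subset(0,1)$. Let $\eta:\widehat{\mathcal R}\to[0,1)$ vanish at the vertex, be linear on the radii, and map the rest of the $i$-th petal injectively into $\inte J_i$. The projection and $\eta$ together embed $\widehat{\mathcal R}$ as a rose $\mathcal R\subset\inte V_s$.

The rose $\mathcal R$ is trivial. Outside $D\times[-1,1]$, its $i$-th petal is an arc in the ball $(\mathbb S^2\setminus\inte D)\times J_i$ with monotone height. This arc is unknotted, so it cobounds a disk in that ball with an arc of $\partial D\times J_i$. Coning the latter arcs to $*$ inside $D\times[-1,1]$ completes the required disks.

The lift of $\mathcal R$ to $\widehat W\times(-1,1)$ is the graph of $\eta$, and a vertical homeomorphism carries it to $\widehat{\mathcal R}\times\{0\}$. So this cover is an open regular neighbourhood of the lift, and a small regular neighbourhood $H$ of $\mathcal R$ is neat in $V_s$. By triviality and the uniqueness of regular neighbourhoods, some homeomorphism $\Phi$ of $\mathbb S^3$ takes $(V_r,\mathcal R_r)$ to $(H,\mathcal R)$ and respects the petals.
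\end{proof}

\begin{proof}[Proof of Theorem \ref{real}]
For the trivial group take $\R^3$. Otherwise write the group as a direct limit of injections $\varphi_n:\F_{r_n}\to\F_{r_{n+1}}$ with $r_n\geq1$, and take $\Phi_n$ as in Lemma \ref{embed}. The handlebodies $H_n=\Phi_1^{-1}\cdots\Phi_{n-1}^{-1}(V_{r_n})$ are nested, and all the inclusions are neat. Their union $M$ is a proper open subset of $\mathbb S^3$ with the required fundamental group.

Let $M_n$ be the cover of $M$ corresponding to $\pi_1(H_n)$. It is the increasing union of the corresponding covers of $\inte H_m$ for $m>n$. By neatness, every compact subset of $M_n$ lies in the interior of a regular neighbourhood of the lift of $H_n$. Nested regular neighbourhoods differ by a collar \cite[Chapter 3]{RS72}, so $M_n$ is an open handlebody. It is therefore uniformised by a Schottky group. Every cover of $M$ with finitely generated fundamental group covers some $M_n$, so $M$ is locally hyperbolic.
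\end{proof}

\subsection{The group}
We define free groups $\Lambda_0<\Lambda_0'<\Lambda_1<\Lambda_1'<\cdots$. The group $\Lambda_m$ has a finite basis $C_m\cup\{b_m\}$, with $C_0=\emptyset$. Using new letters at each stage, let $\Lambda_m'$ have basis
\[C_m\cup\{b_{m+1}\}\cup\{y_{e,i}: i\in e\in\mathcal E\},\]
and let $C_{m+1}=C_m\cup\{z_1,\dots,z_5\}\cup\{t_e:e\in\mathcal E\}$.

Choose a reduced word $w_m\in\Lambda_m'$ that begins and ends with the letter $b_{m+1}$, contains every reduced word of length two, and equals $b_{m+1}$ in the abelianisation. Define
\[\Lambda_m\to\Lambda_m',\quad b_m\mapsto w_m;\qquad\qquad \Lambda_m'\to\Lambda_{m+1},\quad y_{e,i}\mapsto t_e^{-1}z_it_e,\]
with all other letters fixed.

The first map sends reduced words to reduced words, so it is injective. The second is represented by the following labelled graph. The base vertex carries loops labelled by $C_m\cup\{b_{m+1}\}$. For each $e\in\mathcal E$ there is a further vertex, with two loops labelled $z_i$, $i\in e$, and with an edge labelled $t_e$ leading to the base vertex. This graph immerses in the rose, so the second map is injective too. We set
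\[\Lambda=\bigcup_m\Lambda_m,\qquad g=b_0.\]

\begin{lem}\label{lambda}
The group $\Lambda$ has no divisible elements and $\gen g$ is malnormal in $\Lambda$. Moreover, at each stage $m$:
\begin{enumerate}
\item[(i)] as a word in the basis of $\Lambda_m'$, the element $g$ is cyclically reduced and contains every reduced word of length two;
\item[(ii)] the subgroup $H_e=t_e\Lambda_m't_e^{-1}$ contains $z_i$ for $i\in e$, and $H_e\cap H_{e'}=1$ when $e\cap e'=\emptyset$.
\end{enumerate}
\end{lem}

\begin{proof}
By induction, the reduced word for $g$ in $\Lambda_m$ begins and ends with $b_m$. So in $\Lambda_m'$ it begins and ends with $w_m$, which gives (i). The group $H_e$ is read on the loops at the vertex of the above graph associated to $e$. Its nontrivial reduced words therefore begin with $t_e$ or with $z_i^{\pm1}$, $i\in e$. This gives (ii).

The natural map $\Lambda_m*\gen{C_{m+1}\setminus C_m}\to\Lambda_{m+1}$ is an isomorphism on abelianisations. Hence it is onto on each lower central quotient. It is an isomorphism there, because the two free groups have equal rank and finitely generated nilpotent groups are Hopfian. Thus every homomorphism from $\Lambda_m$ to a nilpotent group extends to $\Lambda_{m+1}$, and so to $\Lambda$.

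It follows that every nontrivial element of $\Lambda$ survives in a finitely generated torsion-free nilpotent group, and so is not divisible. It also follows that some homomorphism $\Lambda\to\Z$ sends $g$ to $1$. Hence $g$ is not a proper power and $\gen g$ is malnormal.
\end{proof}

\begin{defin}
A group $\Gamma$ is \emph{saturated} if for every $a\neq1$ in $\Gamma$ there are $u_0,u_1,\ldots\in\Gamma$, none commuting with $a$, such that
\begin{equation}\label{chain}
u_n=u_{n+1}\,a\,u_{n+1}^{-1}\qquad\text{for all }n\geq0.
\end{equation}
\end{defin}

\begin{lem}\label{normal}
Normal subgroups of a saturated group are saturated. A nontrivial saturated group is not free.
\end{lem}

\begin{proof}
The first statement holds because each $u_n$ is conjugate to $a$. For the second, if $u_{n+1}\equiv a$ modulo $\Gamma_{(k)}$, then $u_n\equiv a$ modulo $\Gamma_{(k+1)}$ by \eqref{chain}. So the nontrivial element $u_0a^{-1}$ lies in every $\Gamma_{(k)}$, whereas free groups are residually nilpotent.
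\end{proof}

\begin{lem}\label{sat}
The group $\Lambda$ embeds in a countable, locally free, saturated group $G$ with no divisible elements.
\end{lem}

\begin{proof}
Let $B$ be countable and locally free with no divisible elements, and let $a\in B$ be nontrivial. Put $B_n=B*\gen{u_n}$. Relation \eqref{chain} exhibits $B_{n+1}$ as an HNN extension of $B_n$ with stable letter $u_{n+1}$. So $B_n$ embeds in $B_{n+1}$. The union $B[a]=\bigcup B_n$ is locally free, and no $u_n$ commutes with $a$.

Since $B$ is a free factor of every $B_n$, all roots of a nontrivial element of $B$ lie in $B$. Now let $x\in B_n$ be an element that is not conjugate into $B$ in $B[a]$, and let $y\in B_{k+1}$, $k\geq n$, be a root of $x$. In the Bass--Serre tree of the HNN extension $B_{k+1}$, the edge stabilisers are conjugate into $B$. So $x$ fixes only the vertex with stabiliser $B_k$. As $y$ commutes with $x$, it fixes that vertex too, and $y\in B_k$. By descent, all roots of $x$ lie in $B_n=B*\Z$. There their orders are bounded by the cyclically reduced syllable length of $x$.

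Thus $B[a]$ has no divisible elements, and elements of $B$ acquire no new roots. Apply this construction successively to all nontrivial elements of $B$, and call the union $B^+$. Then $G=\Lambda\cup\Lambda^+\cup\Lambda^{++}\cup\cdots$ is as required.
\end{proof}

From now on $M\subset\R^3$ is the domain that Theorem \ref{real} associates to $G$. It is locally hyperbolic and $\pi_1(M)$ has no divisible elements. The rest of Theorem \ref{main} will follow from two properties:
\begin{enumerate}
\item diagonal actions of $G$, and of its nontrivial normal subgroups, on finite products of Gromov hyperbolic spaces have infinite critical exponent;
\item no nontrivial power of $g$ is properly homotopic to infinity in a manifold $\R^3/\Lambda$.
\end{enumerate}

\subsection{Products of hyperbolic spaces}
The next lemma makes no discreteness assumption. This is what lets us apply it to each factor of a product.

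\begin{lem}\label{overlap}
Let $h$ be a loxodromic isometry of a Gromov hyperbolic space. There is $R>0$ such that the following holds for every $\ell$ and all sufficiently large $m$. Let $u_0,u_1,\dots$ be isometries satisfying \eqref{chain} with $a=h^m$. Then for each sufficiently large $n$ there are two points, more than $\ell$ apart, that are both moved by at most $R$ by $h$ and by $u_nhu_n^{-1}$.
\end{lem}

\begin{proof}
Let $A=\gen ho$ be an orbit. It is quasiconvex, and nearest points on it exist. Take $c$ as in (H3), large enough that $A$ is $c$-quasiconvex, and put $R=d(o,ho)+4c$. We may assume $\ell\geq c$. Let $m$ satisfy $m\tau(h)\geq\ell+3c+1$.

Write $h_n=u_nhu_n^{-1}$, $A_n=u_nA$ and $D_n=d(A,A_n)$. Call the index $n$ \emph{long} if some $x,y\in A$ have nearest points $p,q$ on $A_n$ with $d(p,q)>\ell$. In that case $p$ and $q$ lie within $2c$ of $A$ by (H3). Hence $D_n\leq2c$, and $h$ and $h_n$ move $p$ and $q$ by at most $R$. So it suffices to show that all large $n$ are long.

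Suppose that $n+1$ is not long. By \eqref{chain} we have $u_n=h_{n+1}^m$. This isometry preserves $A_{n+1}$ and moves every point by at least $m\tau(h)$. Let $x,y\in A$ have nearest points $p,q$ on $A_{n+1}$. Then $u_nq$ is a nearest point to $u_ny$, and
\[d(p,u_nq)\geq m\tau(h)-\ell\geq3c+1.\]
By (H3), $d(x,u_ny)\geq2D_{n+1}+2c+1$. Since $x$ and $y$ were arbitrary,
\[D_n\geq2D_{n+1}+2c+1.\]
In particular $n$ is not long either. Iterating, if an index $n$ is not long then $D_0\geq n$.
\end{proof}

\begin{prop}\label{growth}
Let $\Gamma$ be a nontrivial, countable, locally free, saturated group acting by isometries on Gromov hyperbolic spaces $X_1,\dots,X_k$. Then the diagonal action on $X_1\times\dots\times X_k$ has infinite critical exponent.
\end{prop}

\begin{proof}
By Lemma \ref{normal} we may pass to a normal subgroup of finite index. So by (H1) we may assume that each action has a bounded orbit, or fixes a point at infinity, or is non-elementary. By (H2), choose $h\neq1$ that is loxodromic on all the non-elementary factors. Let $\delta$ be a hyperbolicity constant for all factors, and let $R$ be a constant as in Lemma \ref{overlap} for all the non-elementary ones.

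Fix $r\geq2$ and let $\ell=16(rR+2\delta)$. Take $m$ large, and take a sequence $(u_n)$ for $a=h^m$ as in the definition of a saturated group. Then take $n$ so large that the conclusion of Lemma \ref{overlap} holds in every non-elementary factor, and put $h'=u_nhu_n^{-1}$. Since $u_n$ does not commute with $h$, the elements $h,h'$ are a basis of a free group. Hence the commutators
\[s_j=[h^j,h'],\qquad 1\leq j\leq r,\]
are a basis of a free group of rank $r$.

\begin{claim}
Each $X_i$ contains a point that all the $s_j$ move by at most a constant independent of $r$.
\end{claim}

\begin{proof}[Proof of Claim]
If there is a bounded orbit, take a point of it. If the action is non-elementary, then $h,h^2,\dots,h^r$ and $h'$ move the two points of Lemma \ref{overlap} by at most $rR$. Lemma \ref{comm} then gives the bound $24\delta$. If $\Gamma$ fixes a point at infinity, these finitely many isometries have bounded displacement along a $(1,c)$-quasigeodesic ray converging to that point. Lemma \ref{comm}, applied to two sufficiently distant points of the ray, again gives the bound $24\delta$.
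\end{proof}

So all the $s_j$ move some point of the product by at most $C$, where $C>0$ does not depend on $r$. There are $r^t$ distinct positive words of length $t$ in the $s_j$, and each moves that point by at most $Ct$. The critical exponent is therefore at least $(\log r)/C$ for every $r$.
\end{proof}

\subsection{Proper annuli}

\begin{prop}\label{annulus}
Let $\Lambda$ act smoothly, freely and properly on $\R^3$, and let $k\geq1$. There is no proper map $\mathbb S^1\times[0,\infty)\to\R^3/\Lambda$ whose boundary loop represents $g^k$.
\end{prop}

\begin{proof}
Suppose that there is one. We may take it smooth. It lifts to a $\gen{g^k}$-equivariant map of a half-plane to $\R^3$, which we regard as a 2-chain $P$. By properness, the translates of $P$, indexed by $\Lambda/\gen{g^k}$, form a locally finite family. We will assemble these translates into chains that contradict Lemma \ref{vk}.

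\begin{claim}[1]
Let $H,H'\leq\Lambda$ intersect trivially, and let $K,K'\subset\R^3$ be compact. Then $HK\cap H'K'$ is bounded. If $fg^kf^{-1}\in H'$, then $HK\cap H'fP$ is bounded too.
\end{claim}

\begin{proof}[Proof of Claim]
If $hK$ meets $h'K'$, then $h^{-1}h'$ lies in a fixed finite set. This element determines the pair $(h,h')\in H\times H'$, which gives the first statement. As the annulus is proper, $fP\cap\Lambda K$ lies in $\gen{fg^kf^{-1}}K''$ for some compact $K''$. So the second statement follows from the first.
\end{proof}

The line $\partial P$ is compact modulo $\gen{g^k}$. So the elements $f$ with $\partial P\cap fP\neq\emptyset$ form finitely many double cosets of $\gen{g^k}$. Choose $m$ such that $\Lambda_m$ contains all of them. Put $F=\Lambda_m'$, and let $y_{e,i}$, $z_i$, $t_e$ and $H_e$ be those of stage $m$.

Let $T$ be the Cayley tree of $F$, let $L\subset T$ be the axis of $g$, and let $j:T\to\R^3$ be an $F$-equivariant piecewise smooth map. The lines $j(L)$ and $\partial P$ are $\gen{g^k}$-equivariantly homotopic. Adding the track of the homotopy to $P$ gives a half-plane $Q$ with $\partial Q=j(L)$. It is again the lift of a proper annulus, so Claim 1 holds for $Q$ as well.

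\begin{claim}[2]
If $f,f'\in\Lambda$ and $f^{-1}f'\notin F$, then $\cro(fQ,f'Q)$ is defined and equals zero.
\end{claim}

\begin{proof}[Proof of Claim]
By the choice of $m$, each of $fP$ and $f'P$ misses the boundary of the other. So $\cro(fP,f'P)=0$. By malnormality, $f\gen{g^k}f^{-1}$ and $f'\gen{g^k}f'^{-1}$ intersect trivially. By Claim 1, the strip added to either half-plane meets the other enlarged half-plane in a bounded set. The strips therefore create no intersections on a large sphere.
\end{proof}

The next claim is a form of the Whitehead graph criterion for connectedness, compare \cite{Ot92,CM11}.

\begin{claim}[3]
Every bi-infinite geodesic $\lambda$ of $T$ is, as a mod $2$ chain, a possibly infinite sum of distinct $F$-translates of $L$.
\end{claim}

\begin{proof}[Proof of Claim]
Each edge lies on finitely many translates of $L$. So we must solve a linear system over $\Z/2$ with one equation for each edge, and with finitely many unknowns in each equation. By compactness and linear algebra it is enough to prove the following: if a finite set $\Omega$ of edges meets every translate of $L$ evenly, then it meets $\lambda$ evenly.

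For an end $\xi$ of $T$, let $\psi(\xi)\in\Z/2$ count the edges of $\Omega$ on the ray from $1$ to $\xi$. A geodesic meets $\Omega$ evenly exactly when $\psi$ agrees at its two ends. The \emph{shadow} of a vertex $v$ is the set of ends whose ray from $1$ passes through $v$. The function $\psi$ is constant on the shadows of all vertices far enough from $1$.

Suppose that $\psi$ is constant on the shadow of each child of $v$. By Lemma \ref{lambda}(i), any two children of $v$ lie on a common translate of $L$, and its ends lie in their two shadows. So $\psi$ is constant on the shadow of $v$. By descending induction on the distance from $1$, the function $\psi$ is constant.
\end{proof}

Let $o=j(1)$. For $1\leq i\leq5$ choose a path $\omega_i$ from $o$ to $z_io$, and form the proper ray $\alpha_i=\sum_{n\geq0}z_i^n\omega_i$.

For $e\in\mathcal E$, let $\lambda_e\subset T$ be the union of the two rays from $1$ spelled by the positive powers of $y_{e,i}$, $i\in e$. By Claim 3 we can write $\lambda_e=\sum_{f\in I_e}fL$ with $I_e\subset F$. Since $t_ey_{e,i}=z_it_e$, we have
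\[t_e\,j(\lambda_e)=\sum_{i\in e}\sum_{n\geq0}z_i^n\omega_{e,i},\]
where $\omega_{e,i}$ is a path from $t_eo$ to $z_it_eo$. Choose a path $\beta_e$ from $o$ to $t_eo$, and compact 2-chains $\Delta_{e,i}$ with boundary $\omega_i+\omega_{e,i}+\beta_e+z_i\beta_e$. Define
\[S_e=\sum_{f\in I_e}t_efQ+\sum_{i\in e}\sum_{n\geq0}z_i^n\Delta_{e,i}.\]
This chain is locally finite, and $\partial S_e=\sum_{i\in e}\alpha_i$.

The boundaries of the half-planes in $S_e$, and the chains $z_i^n\Delta_{e,i}$, all lie in a set $Z_e=H_eK_e$ with $K_e$ compact. The whole of $S_e$ lies in $Y_e=Z_e\cup H_et_eQ$. By Lemma \ref{lambda}(ii) and Claim 1, the set $Z_e\cap Y_{e'}$ is bounded whenever $e\cap e'=\emptyset$. Let $\Sigma$ be a sphere that encloses $o$ and all these sets.

Only finitely many half-planes meet $\Sigma$. For disjoint $e,e'$ we therefore obtain a sum with finitely many nonzero terms,
\[\cro(S_e,S_{e'})=\sum_{f\in I_e}\sum_{f'\in I_{e'}}\cro(t_efQ,\,t_{e'}f'Q).\]
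Since $H_e\neq H_{e'}$, the cosets $t_eF$ and $t_{e'}F$ are different. So every term vanishes by Claim 2, and $\cro(S_e,S_{e'})=0$.

On the other hand, after a small perturbation each ray $\alpha_i$ meets $\Sigma$ in an odd number of points. Lemma \ref{vk}, applied to $v_i=\alpha_i\cap\Sigma$ and $s_e=S_e\cap\Sigma$, gives $\sum\cro(S_e,S_{e'})=1$. This is a contradiction.
\end{proof}

We can now finish the proof of Theorem \ref{main}, in the following form.

\begin{thm}
The domain $M$ is locally hyperbolic and $\pi_1(M)$ has no divisible elements. No complete manifold $N$ as in (a), (b) or (c) of Theorem \ref{main} has fundamental group isomorphic to $\pi_1(M)$.
\end{thm}

\begin{proof}
The first sentence follows from Theorem \ref{real} and Lemma \ref{sat}. Suppose that $\pi_1(N)\cong G$, and let $X$ be the universal cover of $N$.

\medskip
\noindent\textbf{Cases (a) and (b).} Write $X=\R^d\times X_1\times\dots\times X_k$, where the $X_i$ have pinched negative curvature. By uniqueness of the de Rham decomposition, a normal subgroup $\Gamma$ of finite index in $G$ acts factor by factor. It is saturated by Lemma \ref{normal}.

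If $d>0$, replace $\R^d$ by $\mathbb H^{d+1}$, regarding $\Isom(\R^d)$ as the closed subgroup that preserves a horosphere. The torsion-free group $\Gamma$ remains discrete, so it acts freely and properly on the new product. This product has bounded curvature, so the critical exponent is finite. All its factors are Gromov hyperbolic, which contradicts Proposition \ref{growth}.

\medskip
\noindent\textbf{Case (c).} Now $X$ is a Hadamard manifold diffeomorphic to $\R^3$.

\begin{claim}
For all $k\geq1$ and $D>0$, the closed convex set $C=\{x:d(x,g^kx)\leq D\}$ is compact modulo $\gen g$.
\end{claim}

\begin{proof}[Proof of Claim]
Otherwise there is a ray $\rho:[0,\infty)\to C$ that projects properly to $C/\gen g$. The geodesic segments $[\rho(t),g^k\rho(t)]$ define a map $\mathbb S^1\times[0,\infty)\to X/\Lambda$ whose loops represent $g^k$ and have length at most $D$. By Proposition \ref{annulus} this map is not proper. So there are $t_n\to\infty$ and $f_n\in\Lambda$ such that the points $f_n\rho(t_n)$ stay bounded.

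The element $f_ng^kf_n^{-1}$ moves $f_n\rho(t_n)$ by at most $D$. After passing to a subsequence, it is therefore independent of $n$. By malnormality $f_n\in f_1\gen g$. So $\rho(t_n)$ is bounded modulo $\gen g$, contrary to the choice of $\rho$.
\end{proof}

By the Claim, the displacement of $g$ attains its minimum, so $g$ has an axis $\sigma$. By Lemma \ref{normal}, $G$ has no nontrivial free normal subgroup. So Theorem \ref{rankone} shows that $\sigma$ bounds a flat half-plane.

The parallel unit normal fields along $\sigma$ form a circle, on which $g$ acts by an orthogonal map $\theta$. Those fields that exponentiate to a flat half-plane form a nonempty, closed, $\theta$-invariant subset. If $\theta$ has finite order $k$, then $g^k$ acts on such a half-plane as a translation. Its displacement is then constant on a set that is unbounded modulo $\gen g$, contradicting the Claim.

So $\theta$ is an irrational rotation, and every parallel unit normal field exponentiates to a flat half-plane. Every point of $X$ then lies on a line parallel to $\sigma$. Hence $X=\R\times Y$ for a Hadamard surface $Y$, see \cite[II.2.14]{BH99}. By case (b) the surface $Y$ is not flat, so $G$ preserves the splitting.

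The kernel of $G\to\Isom(\R)$ is nontrivial, since $G$ contains $\F_2$. It acts freely and properly on $Y$, so it is the fundamental group of a surface. A locally free surface group is free. This contradicts Lemma \ref{normal}.
\end{proof}

\begin{rem}\label{old}
The example of \cite{Cr20} satisfies neither conclusion (a) nor conclusion (c). It is an infinite cyclic cover of a closed manifold that is cut by a torus into two pieces. Each piece is obtained from an acylindrical hyperbolizable manifold with genus two boundary by identifying two punctured tori in that boundary. Acylindricity makes the pieces atoroidal, and they contain closed surface groups of genus two, so they are not Seifert fibred. By Thurston's theorem they are hyperbolic of finite volume. By \cite{Le95} the closed manifold, and hence its cover, has a metric of nonpositive curvature.

The fundamental group of the cover is an amalgam $\Gamma_1*_{\gen\gamma}\Gamma_2$ of Kleinian groups, in each of which $\gen\gamma$ is the full stabiliser of a parabolic fixed point. Use coordinates $(x,y,z)$ on $\R^3\subset\partial\mathbb H^4$. Let $\Gamma_1$ and $\Gamma_2$ act by Poincar\'e extension from the planes $z=0$ and $z=3$, with $\gamma$ the unit translation in $x$.

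By Shimizu's lemma, the isometric spheres of the elements of $\Gamma_i\setminus\gen\gamma$ have radius at most one. So $\Gamma_1\setminus\gen\gamma$ maps $\{|z|>1\}$ into $\{|z|<1\}$, and $\Gamma_2\setminus\gen\gamma$ maps $\{|z-3|>1\}$ into $\{|z-3|<1\}$. Every element of the amalgam outside $\gen\gamma$ therefore moves the slab $\{1<z<2\}$ off itself. The amalgam thus acts faithfully and discretely on $\mathbb H^4$, and the quotient is homotopy equivalent to the example.
\end{rem}

\end{document}
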